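\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@lemma
\makeatother

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cab}{\chi_{\mathrm{ab}}}
\newcommand{\call}{\chi_{\mathrm{gr}}}
\newcommand{\chab}{\mathrm{ch}_{\mathrm{ab}}}
\newcommand{\cdp}{\chi_{\mathrm{DP}}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Commutativity and group colorings of graphs}
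\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a group coloring of a graph, each edge forbids one value for the ratio of the colors at its ends. The group chromatic number is the order from which on every group admits such a coloring. It can be defined using Abelian groups or using all finite groups, and both versions are bounded by the DP-chromatic number. These three parameters are known to agree up to a logarithmic factor. In this paper, we show that the Abelian version does not control the other two up to any constant factor, even for simple graphs. To this end, we determine the Abelian group chromatic number, and its list version, for the graph obtained from a fixed graph $H$ by replacing each vertex with a clique of size $m$: both equal $(\chi_f(H)+o(1))m$, where $\chi_f$ is the fractional chromatic number. For bipartite $H$ this is $(2+o(1))m$, whereas for every $R$ a suitable bipartite $H$ gives graphs that are not colorable over simple groups of order at least $Rm$. The upper bound extends to solvable groups of bounded derived length.
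\end{abstract}

\tableofcontents

\section{Introduction}

An ordinary coloring of a graph asks that the colors at the ends of each edge be different. If the colors are elements of a group, one may instead ask that their ratio differ from an element prescribed in advance for that edge. A graph is colorable over the group if this can be done for every choice of the prescribed elements. Jaeger, Linial, Payan, and Tarsi \cite{JLPT} introduced this notion for Abelian groups, as the dual of group connectivity, and Li and Lai \cite{LL} studied it for arbitrary groups. Allowing each edge to forbid an arbitrary matching between colors leads to the DP-colorings of Dvo\v r\'ak and Postle \cite{DP}. In this paper, we show that the step from Abelian to non-Abelian groups can multiply the required number of colors by an arbitrarily large factor.

A theorem of Kr\'al', Pangr\'ac, and Voss \cite{KPV} limits how much the answer can depend on the group. It implies that a graph colorable over all Abelian groups of order at least $k$ is DP-colorable with $(2+o(1))k\ln k$ colors, and hence colorable over every group at least that large. Some dependence does occur. Jaeger et al.\ observed that the dual property, group connectivity, is not monotone in the order of the group, and Lai and Mazza \cite{LM} showed that colorability is not determined by the order. Langhede and Thomassen \cite{LT} studied the size of the effect. For infinitely many $k$, they found graphs that are colorable over an Abelian group of order $k$ but not over an Abelian group of order $(2-o(1))k$. This factor of two is the largest separation that we know of in the literature. In particular, it has remained open whether the Abelian group chromatic number determines the non-Abelian one, or the DP-chromatic number, up to a constant factor.

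In the present paper, we prove that it does not. The examples are clique blow-ups $H[K_m]$ of a fixed bipartite graph $H$. We show that, as $m\to\infty$, Abelian groups color the blow-up of any graph with asymptotically as few colors as an ordinary coloring needs, even when each vertex has its own list of allowed colors. The reason is that a bounded number of elements of an Abelian group almost preserve some set of bounded size. Groups with expanding Cayley graphs have no such sets, and they need many more colors. Most of the work lies in the upper bound, because the prescribed elements are arbitrary and there are of order $m^2$ of them.

We then discuss two variations. The first replaces Abelian groups with solvable groups of bounded derived length. The second shows that, for DP-coloring, the separation occurs for every bipartite graph $H$ of large average degree.

\section{Colorings from graph connections}\label{sec:main}

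In this section we define the parameters under consideration, recall what is known about their ratios, and state the main results. Graphs are finite and simple. All groups, including Abelian ones, are written multiplicatively.

\begin{definition}
Let $G$ be a graph and $\Gamma$ a group. A \emph{$\Gamma$-connection} on $G$ assigns an element $\phi(u,v)\in\Gamma$ to each ordered pair of adjacent vertices, in such a way that $\phi(v,u)=\phi(u,v)^{-1}$. A \emph{$\phi$-coloring} is a map $c\colon V(G)\to\Gamma$ such that
\[
c(v)\neq c(u)\phi(u,v)
\]
for all adjacent $u,v$. The graph is \emph{$\Gamma$-colorable} if it has a $\phi$-coloring for every $\Gamma$-connection $\phi$.
\end{definition}

\begin{definition}
The \emph{Abelian group chromatic number} $\cab(G)$ is the least $k$ such that $G$ is $\Gamma$-colorable for every finite Abelian group $\Gamma$ of order at least $k$. Replacing Abelian groups with all finite groups defines $\call(G)$.

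The \emph{group choice number} $\chab(G)$, cf.\ \cite{KN}, is the least $k$ with the following property: for every Abelian group $\Gamma$, every $\Gamma$-connection $\phi$, and all lists $L(v)\subset\Gamma$ of size $k$, there is a $\phi$-coloring with $c(v)\in L(v)$ for all $v$.
\end{definition}

\begin{definition}
A \emph{cover} of $G$ is a finite graph $X$ partitioned into independent sets $X_v$, $v\in V(G)$, called \emph{fibers}, such that the edges between $X_u$ and $X_v$ form a matching, which is empty unless $u$ and $v$ are adjacent. We call the vertices of $X$ \emph{points}. An \emph{independent transversal} is an independent set with one point in each fiber. The \emph{DP-chromatic number} $\cdp(G)$ is the least $k$ such that every cover with fibers of size $k$ has an independent transversal.
\end{definition}

A connection $\phi$ and lists $L(v)$ define a cover with fibers $X_v=\{v\}\times L(v)$, in which $(u,c)$ is joined to $(v,c\,\phi(u,v))$ whenever $uv$ is an edge and both points exist. Its independent transversals are the $\phi$-colorings from the lists. Consequently,
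\begin{equation}\label{eq:chain}
\chi(G)\le\cab(G)\le\chab(G)\le\cdp(G),\qquad \cab(G)\le\call(G)\le\cdp(G).
\end{equation}

\begin{theorem}[Kr\'al', Pangr\'ac, and Voss \cite{KPV}]\label{thm:KPV}
If $G$ has a subgraph of minimum degree $d\ge3$, then $\cab(G)>d/(2\ln d)$.
\end{theorem}

If $d$ is the largest minimum degree of a subgraph, greedy coloring gives $\cdp(G)\le d+1$. So all four group and DP parameters in \eqref{eq:chain} are within a factor $O(\log d)$ of each other. We will show that this factor cannot be replaced with a constant.

\begin{definition}
Let $H$ be a graph with vertex set $\{1,\dots,n\}$. Its \emph{clique blow-up} $H[K_m]$ is the union of disjoint cliques $Q_1,\dots,Q_n$ of size $m$, together with all edges between $Q_i$ and $Q_j$ for each edge $ij$ of $H$.
\end{definition}

Let $\chi_f(H)$ be the fractional chromatic number. We use two of its standard properties \cite{SU}. First, $\chi(H[K_m])\ge\chi_f(H)m$. Second, there is a random independent set of $H$ that contains each vertex with probability exactly $1/\chi_f(H)$. Our main results are as follows.

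\begin{theorem}\label{thm:ab}
For every graph $H$, as $m\to\infty$, both $\cab(H[K_m])$ and $\chab(H[K_m])$ are equal to $(\chi_f(H)+o(1))m$.
\end{theorem}

\begin{theorem}\label{thm:sep}
For every $R\ge1$ there is a bipartite graph $H$ such that, for all sufficiently large $m$, the graph $G=H[K_m]$ has the following properties:
\begin{enumerate}
\item $\chab(G)\le3m$; in particular, $G$ is colorable over every Abelian group of order at least $3m$;
\item $G$ is not colorable over some finite simple group of order at least $3Rm$.
\end{enumerate}
Consequently, $\cdp(G)\ge\call(G)>R\cdot\chab(G)\ge R\cdot\cab(G)$.
\end{theorem}

Both theorems will be proved in Section~\ref{sec:proof}, using a coloring criterion from Section~\ref{sec:weights} and a structural analysis of connections from Section~\ref{sec:gauge}. Two examples indicate what the proof has to do.

\begin{example}[Constant connections]\label{ex:const}
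Let $H$ be bipartite. Suppose that $\phi$ is trivial inside each clique and takes a constant value $s_{ij}$ on the edges from $Q_i$ to $Q_j$, where $i$ is on the left side of $H$. A $\phi$-coloring amounts to a choice of $m$-element sets $A_i\subset\Gamma$ with $A_is_{ij}\cap A_j=\varnothing$ for all edges $ij$.

Suppose that $\Gamma$ is cyclic of large prime order. By Dirichlet's approximation theorem, some nontrivial character takes values close to $1$ on all the $s_{ij}$. The preimage of a half-circle under this character is almost invariant under all the $s_{ij}$, and so is its complement. Using the former on the left and the latter on the right, we obtain a coloring as soon as $|\Gamma|\ge(2+o(1))m$. An argument of this kind for a single permutation was used in \cite{BKZ} to treat even cycles.
\end{example}

\begin{example}[Non-constant connections]
Now let $\phi(u,v)$, for $u$ on the left and $v\in Q_j$, be an arbitrary element depending on $u$ and $j$. The connection takes an unbounded number of values, and in general no set of density $1/2$ is almost invariant under them. Nevertheless, for each fixed $j$, translating the colors of each left vertex makes the connection trivial on all edges leading to $Q_j$. Different values of $j$ require different translations. We will therefore have to work with several such changes of coordinates at once.
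\end{example}

\begin{remark}
For the trivial connection, Theorem~\ref{thm:ab} is a statement about ordinary list coloring. It follows by assigning an independent random independent set of $H$ to each color, as in the work of Alon, Tuza, and Voigt \cite{ATV}. Our proof starts from the same idea, but makes these random sets correlated.
\end{remark}

\section{Colorings of weighted covers}\label{sec:weights}

This section contains no group theory. We show that a cover of a union of cliques has an independent transversal if it carries weights under which there are not too many edges within each clique and very few triangles between cliques. The method of renormalizing weights during a random coloring goes back to Johansson; see \cite[Chapter~13]{MR}. Related criteria for independent transversals in terms of average degrees were obtained in \cite{GS,KK}.

Throughout, $m$ is large, and implied constants depend only on parameters fixed before $m$. We use the following consequence of the Azuma--Hoeffding inequality \cite{AS}. A supermartingale with at most $m$ steps and increments $O(1/m)$ exceeds its initial value by more than $m^{-1/3}$ with probability $\exp(-\Omega(m^{1/3}))$. We call probabilities of this size \emph{negligible}. A union of polynomially many negligible events is negligible.

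Let $X$ be a cover of a graph whose vertex set is partitioned into blocks $Q_1,\dots,Q_n$, each of size at most $m$. A point of $X_v$ \emph{lies over} $v$ and over the block containing $v$. We write $x\sim y$ for adjacency in $X$.

\begin{definition}\label{def:sums}
Let $w\colon X\to[0,\infty)$ be a weight function. For a point $x$, put $d(x)=\sum_{y\sim x}w(y)$. For a vertex $v\in Q_i$, put
\[
W(v)=\sum_{x\in X_v}w(x),\qquad
E(v)=\sum_{(x,y)}w(x)w(y),\qquad
T(v)=\sum_{(x,y,z)}w(x)w(y)w(z).
\]
The second sum runs over edges with $x\in X_v$ and $y$ over $Q_i$. The third runs over triangles with $x\in X_v$, $y$ over $Q_i$, and $z$ over $Q_1\cup\dots\cup Q_{i-1}$.
\end{definition}

\begin{proposition}\label{prop:weights}
For all $n,M\ge1$ and $0<\eps\le1/4$ there is $\eta>0$ such that the following holds for every $K\ge1$ and all $m\ge m_0(n,M,\eps,K)$. Suppose that all fibers of $X$ have at most $Km$ points, and that $w\colon X\to[0,K/m]$ satisfies:
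\begin{enumerate}
\item $1+\eps\le W(v)\le2$ for all $v$;
\item $E(v)\le1-3\eps$ for all $v$;
\item $T(v)\le\eta$ for all $v$;
\item $d(x)\le M$ for all $x$ with $w(x)>0$.
\end{enumerate}
Then $X$ has an independent transversal.
\end{proposition}

It will be essential that $\eta$ does not depend on $K$. We begin with the case of a single block.

\begin{lemma}\label{lem:block}
Fix $K\ge1$ and $0<\eps\le1/4$. Consider a cover with at most $m$ fibers, each of size at most $Km$, regarded as lying over a single block. Let $w$ be a weight function with values in $[0,K/m]$ such that $W(v)=1$ and $E(v)\le(1-\eps)^2$ for all $v$. Then there are an ordering of the fibers and a random procedure that visits them in this order, such that:
\begin{enumerate}
\item at each step, the procedure either skips the current fiber or chooses in it a point not adjacent to any previously chosen point;
\item given the history, a point $z$ of the current fiber is chosen with probability at most $2w(z)/\eps$;
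\item the probability that some fiber is skipped is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$, put $a(\tau)=1-(1-\eps)\tau$ and $b(\tau)=(1-\eps)a(\tau)$. Then $b\ge\eps/2$ and $a-b\ge\eps^2$. Assign independent uniform times $\tau_v\in[0,1]$ to the vertices. For $y\in X_u$ and $x\in X_v$, define
\[
\bar\pi(y)=\frac{w(y)}{b(\tau_u)},\qquad h(x)=\sum_y\bar\pi(y),
\]
where the sum runs over the neighbors $y$ of $x$ that lie over vertices with times less than $\tau_v$. Given $\tau_v$, the quantity $h(x)$ is a sum of at most $m$ independent terms of size $O(1/m)$, and its expectation is
\[
d(x)\int_0^{\tau_v}\frac{d\tau}{b(\tau)}=\frac{d(x)}{(1-\eps)^2}\ln\frac1{a(\tau_v)}.
\]
We may therefore fix distinct times for which every $h(x)$ exceeds this value by at most $m^{-1/3}$. Since $\sum_{x\in X_v}w(x)d(x)=E(v)\le(1-\eps)^2$, we get
\begin{equation}\label{eq:hazard}
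\sum_{x\in X_v}w(x)h(x)\le\ln\frac1{a(\tau_v)}+m^{-1/3}.
\end{equation}

Visit the fibers in order of increasing time. Call a point \emph{alive} if it is not adjacent to a previously chosen point. Let $A(u)$ be the weight of the alive points of $X_u$ when this fiber is visited. If $A(u)<b(\tau_u)$, skip it. Otherwise, choose an alive point $z\in X_u$ with probability $w(z)/A(u)$. This probability is at most $\bar\pi(z)\le2w(z)/\eps$, which proves the first two statements.

To prove the third, fix $v$. At each stage up to the visit of $X_v$, consider
\[
Z=\sum_{x\in X_v\ \text{alive}}w(x)\prod_y\bigl(1-\bar\pi(y)\bigr),
\]
where the product runs over the neighbors of $x$ in the fibers still to be visited before $X_v$. A point whose neighbor in the current fiber is $y$ stays alive with probability at least $1-\bar\pi(y)$, so $Z$ is a submartingale. At each step, at most one point of $X_v$ dies, and the other terms are multiplied by $1+O(1/m)$. As $Z\le1$, the increments are $O(1/m)$. The final value of $Z$ is $A(v)$. By Jensen's inequality and \eqref{eq:hazard}, its initial value is at least
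\[
\sum_{x\in X_v}w(x)\exp\bigl(-h(x)-O(1/m)\bigr)\ge a(\tau_v)-O(m^{-1/3}).
\]
Hence, except with negligible probability, $A(v)\ge a(\tau_v)-O(m^{-1/3})\ge b(\tau_v)$, and $X_v$ is not skipped.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:weights}]
Denote the given weight function by $w_0$. Define
\[
B_0=1,\qquad B_i=B_{i-1}\exp(4MB_{i-1}/\eps),\qquad B=B_n,\qquad \eta=\frac{\eps^2}{8B^3}.
\]
For a vertex $v$ in a block later than $Q_j$, let $T_j(v)$ be the part of $T(v)$, computed for $w_0$, that comes from triangles with $z$ over $Q_j$.

We choose the transversal in $n$ phases, one for each block. At the start of phase $i$, we will have an independent set with one point over each vertex of $Q_1\cup\dots\cup Q_{i-1}$. We will also have weights $w\le B_{i-1}w_0$ on the remaining fibers that vanish at all neighbors of the chosen points and satisfy
\begin{equation}\label{eq:inv}
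W(v)\ge1+\eps-\frac{i-1}{m^{1/3}},\qquad
E(v)\le1-3\eps+\frac{i-1}{m^{1/3}}+\frac{4B^3}{\eps}\sum_{j<i}T_j(v).
\end{equation}
For $i=1$ this holds with $w=w_0$. By the choice of $\eta$, the inequalities \eqref{eq:inv} imply $W(v)\ge1$ and $E(v)\le1-2\eps\le(1-\eps)^2$ for large $m$.

In phase $i$, scale down the weights in each fiber over $Q_i$ so that they sum to $1$, and run the procedure of Lemma~\ref{lem:block} on these fibers, with $BK$ in place of $K$. Points of weight zero are never chosen, so the chosen points remain independent.

After each step, update the weights over the later blocks as follows. Let $X_u$ be the current fiber, and let $\pi(z)$ be the conditional probability of choosing $z\in X_u$. Thus
\begin{equation}\label{eq:pi}
\pi(z)\le\frac{2B_{i-1}}{\eps}\,w_0(z)=O(1/m).
\end{equation}
For a point $x$ over a later block, put $\pi_x=\pi(z)$ if $x$ has a neighbor $z\in X_u$, and $\pi_x=0$ otherwise. The new weight $w'(x)$ is zero if $x$ is adjacent to the chosen point, and is $w(x)/(1-\pi_x)$ otherwise.

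If $w_0(x)>0$, then by \eqref{eq:pi} and the fourth assumption, the sum of $\pi_x$ over the whole phase is at most $2B_{i-1}M/\eps$. Since $1/(1-\pi_x)\le\exp(2\pi_x)$, we have $w\le B_iw_0$ throughout the phase.

Fix a vertex $v$ in a later block. The conditional expectation of $w'(x)$ is $w(x)$, so $W(v)$ is a martingale. Now consider an edge $xy$ contributing to $E(v)$. If $x$ and $y$ have no common neighbor in $X_u$, the chosen point is adjacent to at most one of them. The conditional expectation of $w'(x)w'(y)$ is then
\[
w(x)w(y)\,\frac{1-\pi_x-\pi_y}{(1-\pi_x)(1-\pi_y)}\le w(x)w(y).
\]
If they have a common neighbor $z\in X_u$, this expectation is
\[
\frac{w(x)w(y)}{1-\pi(z)}\le w(x)w(y)+\frac{4B^3}{\eps}\,w_0(x)w_0(y)w_0(z).
\]
So $E(v)$ becomes a supermartingale after subtracting, at each step, the sum of these last terms. The amount subtracted is $O(1/m)$ at each step and $(4B^3/\eps)T_i(v)$ in total.

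Both processes have increments $O(1/m)$. Indeed, a step sets at most one weight in each fiber to zero. This affects at most one term of $W(v)$, of size $O(1/m)$, and at most $2m$ terms of $E(v)$, of size $O(1/m^2)$ each. All other terms are multiplied by $1+O(1/m)$, while $W(v)\le2B$ and $E(v)\le B^2$.

It follows that, except with negligible probability, no fiber over $Q_i$ is skipped and \eqref{eq:inv} holds at the end of the phase with $i+1$ in place of $i$. Fix such an outcome and continue. After phase $n$, the chosen points form an independent transversal.
\end{proof}

\section{Gauges and almost invariant sets}\label{sec:gauge}

In this section, $H$ is a fixed graph with $n$ vertices, $G=H[K_m]$ has vertex set $V$, and $\phi$ is a $\Gamma$-connection on $G$. We construct the random set of points on which the weights will be supported. Commutativity of $\Gamma$ is used only through the following well-known fact.

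\begin{lemma}\label{lem:folner}
For all $s\ge1$ and $\delta>0$ there is a number $f(s,\delta)$ with the following property. If $\Gamma$ is Abelian and $S\subset\Gamma$ has at most $s$ elements, then there is a nonempty set $F\subset\Gamma$ with $|F|\le f(s,\delta)$ and $|\gamma F\setminus F|\le\delta|F|$ for all $\gamma\in S$.
\end{lemma}

\begin{proof}
Let $F_r$ be the set of products of at most $r$ elements of $S\cup S^{-1}$. Then $|F_r|\le(2r+1)^s$. Choose $r_0=r_0(s,\delta)$ with $(1+\delta)^{r_0}>(2r_0+1)^s$. For some $r<r_0$ we have $|F_{r+1}|\le(1+\delta)|F_r|$, and we take $F=F_r$.
\end{proof}

\begin{definition}
A triangle $uvv'$ of $G$ is \emph{flat} if $\phi(u,v)\phi(v,v')\phi(v',u)=1$. A \emph{gauge} is a function $\psi\colon V\to\Gamma$. It \emph{trivializes} an edge $uv$ if $\phi(u,v)=\psi(u)^{-1}\psi(v)$.
\end{definition}

Every triangle in the cover defined by $\phi$ lies over a flat triangle of $G$. The next lemma says that a bounded number of gauges account for almost all flat triangles.

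\begin{lemma}\label{lem:gauges}
Let $\theta>0$ and $N=\lceil n^3/\theta^2\rceil+1$. There are gauges $\psi_1,\dots,\psi_N$ and a set $V_0\subset V$ with $|V_0|\le\theta m$ such that, for each $v\notin V_0$, there are at most $\theta m^2$ ordered pairs $(u,v')$ for which $uvv'$ is a flat triangle and none of the $\psi_j$ trivializes $uv$.
\end{lemma}

\begin{proof}
We choose the gauges one at a time. Call an ordered triple $(u,v,v')$ \emph{bad} if it is a flat triangle and $uv$ is not trivialized by any gauge chosen so far. If there are more than $\theta^2m^3$ bad triples, then some vertex $v'$ is the last entry of more than $\theta^2m^2/n$ of them. Add the gauge given by $\psi(u)=\phi(v',u)$ for $u$ adjacent to $v'$, and by $\psi(u)=1$ otherwise. It trivializes $uv$ for each of these triples.

There are at most $n^2m^2$ ordered pairs of vertices, so after at most $n^3/\theta^2$ steps at most $\theta^2m^3$ bad triples remain. Add arbitrary gauges to bring their number to $N$. Finally, let $V_0$ consist of the vertices that are the middle entry of more than $\theta m^2$ bad triples.
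\end{proof}

Fix these gauges. For $v\in V$, let
\[
D(v)=\{\psi_i(v)\psi_j(v)^{-1}: 1\le i,j\le N\}
\]
be the set of transition elements between the gauges at $v$. We want a set $F$ that is almost invariant under the frequent transition elements, while the other transition elements are rare in comparison with $|F|$. It is found by the pigeonhole principle over scales that is familiar from regularity lemmas.

\begin{lemma}\label{lem:scales}
Let $\delta,\zeta>0$. There are sets $S,F\subset\Gamma$, with $F$ nonempty and $|F|$ bounded in terms of $n,N,\delta,\zeta$ only, such that:
\begin{enumerate}
\item $|\gamma F\setminus F|\le\delta|F|$ for all $\gamma\in S$;
\item for every $Y\subset\Gamma$ with $|Y|\le4N^2|F|^4$, there are at most $2\zeta m$ vertices $v$ for which $D(v)$ meets $Y\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{frequency} of $\gamma\in\Gamma$ as the number of vertices $v$ with $\gamma\in D(v)$, divided by $m$. The sum of all frequencies is at most $nN^2$. Put $\kappa_0=1$ and
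\[
f_r=f\bigl(\lceil nN^2/\kappa_r\rceil,\delta\bigr),\qquad
\kappa_{r+1}=\min\Bigl\{\frac{\kappa_r}2,\ \frac{\zeta}{4N^2f_r^4}\Bigr\}.
\]
The intervals $[\kappa_{r+1},\kappa_r)$ are disjoint. So, for some $r\le nN^2/\zeta$, the elements with frequency in $[\kappa_{r+1},\kappa_r)$ have total frequency at most $\zeta$. Let $S$ be the set of elements with frequency at least $\kappa_r$. Then $|S|\le nN^2/\kappa_r$, and Lemma~\ref{lem:folner} provides a set $F$ with $|F|\le f_r$ satisfying the first condition. For $Y$ as in the second condition, the total frequency of $Y\setminus S$ is at most $\zeta+|Y|\kappa_{r+1}\le2\zeta$.
\end{proof}

Put $\beta=1/\chi_f(H)$, fix $\eps>0$, and let $S,F$ be given by Lemma~\ref{lem:scales} with
\begin{equation}\label{eq:delta}
\delta=\frac{\eps\beta^N}{2N}.
\end{equation}
To each $\gamma\in\Gamma$, assign a uniform number $\xi_\gamma\in[0,1]$ and a random independent set $I_\gamma$ of $H$ containing each vertex with probability $\beta$. All these choices are independent. For $p\in\Gamma$, let $\mu(p)$ be the element of $pF$ with the smallest value of $\xi$, with ties broken by a fixed rule, and put
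\[
\sigma(p)=I_{\mu(p)}.
\]
This is the sampling device known as min-hashing \cite{Br}. The distribution of $\sigma$ is invariant under left translations of $\Gamma$.

\begin{definition}
Let $x=(v,c)$, where $v\in Q_i$ and $c\in\Gamma$. The set of \emph{positions} of $x$ is
\[
P(x)=\{c\,\psi_j(v)^{-1}:1\le j\le N\}.
\]
The point $x$ is \emph{active} if $i\in\sigma(p)$ for all $p\in P(x)$.
\end{definition}

By invariance, the probability that $(v,c)$ is active does not depend on $c$. We denote it by $\rho(v)$. Conditioning on the numbers $\xi_\gamma$, we find that
\begin{equation}\label{eq:rho}
\rho(v)=\EE\,\beta^{|\mu(P(x))|}\ge\beta^N.
\end{equation}

\begin{proposition}\label{prop:kill}
Suppose that the edge $uv$ joins two different cliques and is trivialized by some $\psi_j$. Then the points $(u,c)$ and $(v,c\,\phi(u,v))$ are never both active.
\end{proposition}

\begin{proof}
These points share the position $p=c\,\psi_j(u)^{-1}$. The independent set $\sigma(p)$ cannot contain two adjacent vertices of $H$.
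\end{proof}

Although $\rho(v)$ may be as small as $\beta^N$, typical points are correlated by a factor of only about $1/\beta$. We now make this precise.

\begin{definition}
Let $P\subset\Gamma$ have at most $2N$ elements. A vertex $u$ is \emph{generic for $P$} if $D(u)$ does not meet $Y\setminus S$, where
\[
Y=FF^{-1}P^{-1}PFF^{-1}.
\]
\end{definition}

By Lemma~\ref{lem:scales}, all but at most $2\zeta m$ vertices are generic for $P$. Genericity does not change when $P$ is replaced with a left translate.

\begin{proposition}\label{prop:decouple}
Let $u$ be generic for $P$, and let $\mathcal E$ be an event determined by the restriction of $\sigma$ to $P$. Then, for every point $z=(u,c)$,
\[
\PP(\mathcal E\text{ holds and }z\text{ is active})\le\frac{1+\eps}{\beta}\,\PP(\mathcal E)\,\rho(u).
\]
\end{proposition}

\begin{proof}
Let $u\in Q_i$. Split $P(z)$ into the set $P'$ of positions $q$ for which $qF$ meets $PF$, and the set $P''$ of the remaining positions. Let $\rho''$ be the probability that $i\in\sigma(q)$ for all $q\in P''$. This event depends only on variables indexed by $P''F$, while $\mathcal E$ depends only on variables indexed by $PF$. These sets are disjoint, so the probability to be estimated is at most $\PP(\mathcal E)\rho''$.

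Let $q,q'\in P'$. Both lie in $PFF^{-1}$, so $q^{-1}q'\in Y$. Since they are positions of $z$, we also have $q^{-1}q'\in D(u)$. As $u$ is generic, it follows that $q^{-1}q'\in S$, and hence $|qF\mathbin\triangle q'F|\le2\delta|F|$. We have $\mu(q)=\mu(q')$ whenever the minimum of $\xi$ over $qF\cup q'F$ is attained in $qF\cap q'F$. Therefore $\PP(\mu(q)\ne\mu(q'))\le2\delta$.

Thus, with probability at least $1-2N\delta$, the set $\mu(P')$ has at most one element, in which case $|\mu(P(z))|\le|\mu(P'')|+1$. By \eqref{eq:rho} and \eqref{eq:delta},
\[
\rho(u)\ge\beta\,\EE\,\beta^{|\mu(P'')|}-2N\delta=\beta\rho''-\eps\beta^N\ge\beta\rho''-\eps\rho(u).
\]
So $\rho''\le(1+\eps)\rho(u)/\beta$, as required.
\end{proof}

\section{Proofs of the main theorems of Section \ref{sec:main}}\label{sec:proof}

In view of \eqref{eq:chain} and the inequality $\chi(H[K_m])\ge\chi_f(H)m$, Theorem~\ref{thm:ab} follows from the next statement.

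\begin{proposition}\label{prop:upper}
Let $0<\eps\le1/50$. Then $\chab(H[K_m])\le(1+17\eps)\chi_f(H)m$ for all sufficiently large $m$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:gauge} and choose the constants in the following order. Put $M=(n+2)/\eps$, and let $\eta$ be given by Proposition~\ref{prop:weights} for $n,M,\eps$. Put $\theta=\min\{\eta/4,\eps\}$, and let $N$ be as in Lemma~\ref{lem:gauges}. Put
\[
K=2\beta^{-N},\qquad\zeta=\frac{\theta}{4nK^4}.
\]
These constants, and the resulting bound on $|F|$, depend only on $H$ and $\eps$. Finally, let $m$ be large and put $k=\lceil(1+15\eps)m/\beta\rceil$. Note that $m/\beta\le k\le Km$.

\medskip\noindent\emph{Step 1: the weights.}
Consider an Abelian group $\Gamma$, a connection $\phi$, and lists of size at least $k+\theta m$. For large $m$, we have $\lceil k+\theta m\rceil\le(1+17\eps)m/\beta$, so it suffices to find a $\phi$-coloring from these lists.

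Take the gauges and the set $V_0$ from Lemma~\ref{lem:gauges}, and color $V_0$ greedily. This forbids at most $\theta m$ colors at each other vertex. Keep exactly $k$ of the allowed colors at each vertex of $G-V_0$, and let $X$ be the corresponding cover, with blocks $Q_i\setminus V_0$. We need an independent transversal of $X$. For $x\in X_v$, define
\[
w(x)=\begin{cases}\dfrac{1+3\eps}{k\rho(v)}&\text{if $x$ is active},\\[2mm]0&\text{otherwise}.\end{cases}
\]
By \eqref{eq:rho}, $w(x)\le K/m$. Besides the sums in Definition~\ref{def:sums}, we will use
\[
E^*(v)=\sum_{x\in X_v}w(x)d(x).
\]

\medskip\noindent\emph{Step 2: expectations.}
Fix $v\notin V_0$. Clearly, $\EE\,W(v)=1+3\eps$.

Let $u$ be a neighbor of $v$. There are at most $k$ edges $xy$ with $x\in X_v$ and $y\in X_u$. The sets $P(x)$, $x\in X_v$, are left translates of one another, so $u$ is generic either for all of them or for none. In the first case, Proposition~\ref{prop:decouple} bounds the sum of $\EE[w(x)w(y)]$ over these edges by
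\[
\frac{(1+3\eps)^2(1+\eps)}{\beta k}\le\frac{1+8\eps}{(1+15\eps)m}\le\frac{1-5\eps}{m}.
\]
In the second case, which occurs for at most $2\zeta m$ vertices $u$, the sum is at most $k(K/m)^2\le K^3/m$. Since $2\zeta K^3\le\eps$, we obtain
\[
\EE\,E(v)\le1-4\eps,\qquad\EE\,E^*(v)\le n+1.
\]

Next, consider a triangle $(x,y,z)$ occurring in $T(v)$, with $y$ over $v'$ and $z$ over $u$. The triangle $uvv'$ is flat, and $u$ and $v$ belong to different cliques. By Proposition~\ref{prop:kill}, the contribution of $(x,y,z)$ is zero if some $\psi_j$ trivializes $uv$. By Lemma~\ref{lem:gauges}, this leaves at most $\theta m^2$ pairs $(u,v')$, each with at most $k$ triangles.

Call such a pair \emph{good} if $v'$ is generic for $P(x)$ and $u$ is generic for $P(x)\cup P(y)$. This condition does not depend on the triangle chosen over $uvv'$, because changing the color of $x$ translates these sets on the left. Applying Proposition~\ref{prop:decouple} twice, we see that the expected contribution of a good pair is at most
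\[
k\cdot\frac{(1+3\eps)^3(1+\eps)^2}{\beta^2k^3}\le\frac2{m^2}.
\]
At most $4\zeta nm^2$ pairs are not good, and each contributes at most $k(K/m)^3\le K^4/m^2$. Hence
\[
\EE\,T(v)\le2\theta+4\zeta nK^4=3\theta\le\frac{3\eta}4.
\]

\medskip\noindent\emph{Step 3: concentration.}
Each of the sums $W(v)$, $E(v)$, $E^*(v)$, $T(v)$ consists, for some $r\in\{1,2,3\}$, of $O(m^r)$ products of $r$ weights. Each product is $O(m^{-r})$ and depends on at most $3N|F|$ of the independent variables $(\xi_\gamma,I_\gamma)$.

A single variable can affect the activity of at most $N|F|$ points in each fiber. Moreover, a term of the sum is determined by the vertices over which it lies, for which there are $O(m^{r-1})$ choices, together with any one of its points. So a single variable affects $O(m^{r-1})$ terms.

Let $c_\gamma$ be $(K/m)^r$ times the number of terms affected by $(\xi_\gamma,I_\gamma)$. Changing this variable changes the sum by at most $c_\gamma$. We have shown that $\max c_\gamma=O(1/m)$ and $\sum c_\gamma=O(1)$, so that $\sum c_\gamma^2=O(1/m)$. By McDiarmid's bounded differences inequality \cite{McD}, the sum deviates from its expectation by more than $m^{-1/3}$ with negligible probability. Consequently, there is an outcome in which, for every $v\notin V_0$,
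\[
1+2\eps\le W(v)\le2,\qquad E(v)\le1-3\eps,\qquad E^*(v)\le n+2,\qquad T(v)\le\eta.
\]

\medskip\noindent\emph{Step 4: truncation.}
Fix this outcome, and set to zero the weights of all points with $d(x)>M$. This decreases $W(v)$ by at most $E^*(v)/M\le\eps$, and does not increase $E$, $T$, or $d$. The new weights satisfy all the assumptions of Proposition~\ref{prop:weights}, so $X$ has an independent transversal.
\end{proof}

We now turn to non-Abelian groups. Here the constant connections of Example~\ref{ex:const} already give an obstruction. For a finite group $\Gamma$ and a symmetric set $S\subset\Gamma$, let $\lambda(\Gamma,S)$ be the norm of the operator of averaging over right translations by $S$, acting on functions on $\Gamma$ with mean zero.

\begin{proposition}\label{prop:lower}
For all $0<\alpha<1$ and $D\ge1$ there is a complete bipartite graph $H$ with the following property. Let $\Gamma$ be a finite group with a symmetric subset $S$ of size $D$ such that $\lambda(\Gamma,S)\le\alpha/2$. If $m\ge\alpha|\Gamma|$, then $H[K_m]$ is not $\Gamma$-colorable.
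\end{proposition}

\begin{proof}
Put $d=\lceil(2/\alpha)\ln(1/\alpha)\rceil$. Let the left side of $H$ be $\{1,\dots,d\}$, and let its right side be the set of tuples $t=(t_1,\dots,t_d)\in\{1,\dots,D\}^d$. Write $S=\{s_1,\dots,s_D\}$. Define a connection that is trivial inside each clique and satisfies $\phi(u,v)=s_{t_i}$ for $u\in Q_i$ and $v\in Q_t$.

Suppose that there is a $\phi$-coloring. The set $A_i$ of colors used on $Q_i$ has $m$ elements, so its density in $\Gamma$ is some $a\ge\alpha$. Let $Z\subset\Gamma$ be any set of density $z\ge\alpha$. Splitting the indicator functions of $Z$ and $A_i$ into their constant and mean-zero parts gives
\[
\frac1D\sum_{s\in S}\frac{|Z\cap A_is|}{|\Gamma|}\ge za-\frac\alpha2\sqrt{za}\ge\frac{za}2\ge\frac{\alpha z}2.
\]
So, for some $s\in S$, the set $Z\setminus A_is$ has density at most $(1-\alpha/2)z$. Start with $Z=\Gamma$ and apply this for $i=1,\dots,d$ in turn, choosing $s$ arbitrarily once the density has dropped below $\alpha$. Since $(1-\alpha/2)^d<\alpha$, we obtain a tuple $t$ with
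\[
\bigl|\Gamma\setminus(A_1s_{t_1}\cup\dots\cup A_ds_{t_d})\bigr|<\alpha|\Gamma|\le m.
\]
But the $m$ distinct colors used on $Q_t$ all belong to this set, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sep}]
We use the following theorem of Lubotzky, Phillips, and Sarnak \cite{LPS}. Let $p,q$ be primes congruent to $1$ modulo $4$, with $p$ a square modulo $q$ and $q$ sufficiently large in terms of $p$. Then $\PSL_2(q)$ has a symmetric subset $S$ of size $p+1$ with $\lambda(\PSL_2(q),S)\le2\sqrt p/(p+1)$.

Put $\alpha=1/(6R)$, and fix a prime $p\equiv1\pmod4$ with $2\sqrt p/(p+1)\le\alpha/2$. Let $H$ be the graph of Proposition~\ref{prop:lower} for $\alpha$ and $D=p+1$. Since $\chi_f(H)=2$, the first statement follows from Theorem~\ref{thm:ab}.

By quadratic reciprocity, $p$ is a square modulo every prime $q\equiv1\pmod{4p}$. By the prime number theorem for arithmetic progressions, the ratio of consecutive such primes tends to $1$. As $|\PSL_2(q)|=q(q^2-1)/2$, for every large $m$ there is such a prime with
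\[
3Rm\le|\PSL_2(q)|\le6Rm.
\]
By Proposition~\ref{prop:lower}, the graph $H[K_m]$ is not colorable over the simple group $\PSL_2(q)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sep} compares Abelian groups with non-Abelian ones. It does not bear on the problem studied in \cite{LT} of comparing two Abelian groups. Also, the value of $m$ required by our proof grows very quickly with $R$, because of the iteration in Lemma~\ref{lem:scales}. The resulting growth of the ratio $\call/\cab$ is far below the logarithmic upper bound given by Theorem~\ref{thm:KPV}.
\end{remark}

\begin{problem}
What is the order of growth of the largest value of $\call(G)$, or of $\cdp(G)$, among graphs with $\cab(G)\le k$?
\end{problem}

\section{Variation I: solvable groups}

Sections~\ref{sec:gauge} and \ref{sec:proof} never change the order of the factors in a product, except in the proof of Lemma~\ref{lem:folner}. The upper bound therefore holds for any class of groups satisfying the conclusion of that lemma.

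\begin{definition}[cf.\ \cite{Ke}]
A class of groups is \emph{uniformly amenable} if there is a function $f(s,\delta)$ for which the conclusion of Lemma~\ref{lem:folner} holds in every group of the class.
\end{definition}

\begin{theorem}\label{thm:amen}
Let $\mathcal C$ be a uniformly amenable class of groups, let $H$ be a graph, and let $\eps>0$. Then, for all sufficiently large $m$, the following holds. For every $\Gamma\in\mathcal C$, every $\Gamma$-connection $\phi$ on $H[K_m]$, and all lists in $\Gamma$ of size at least $(\chi_f(H)+\eps)m$, there is a $\phi$-coloring from these lists.
\end{theorem}

\begin{proof}
Apply the proof of Proposition~\ref{prop:upper}, using the function $f$ of the class $\mathcal C$ in Lemma~\ref{lem:scales}.
\end{proof}

\begin{example}
For each $\ell$, the solvable groups of derived length at most $\ell$ form a uniformly amenable class. Indeed, the free solvable group of derived length $\ell$ on generators $g_1,\dots,g_s$ is amenable. So it contains a nonempty finite set $F_0$ with $\sum_j|g_jF_0\mathbin\triangle F_0|\le\delta|F_0|$. Given elements $\gamma_1,\dots,\gamma_s$ of a group $\Gamma$ in the class, push the indicator function of $F_0$ forward along the homomorphism $g_j\mapsto\gamma_j$. The resulting function $\nu$ satisfies $\sum_j\|\gamma_j\nu-\nu\|_1\le\delta\|\nu\|_1$. Writing $\nu$ as the sum of the indicators of the sets $\{\nu\ge t\}$, $t=1,2,\dots$, we find a nonempty set $F$ among them with $\sum_j|\gamma_jF\mathbin\triangle F|\le\delta|F|$. Clearly, $|F|\le|F_0|$.

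Thus, for any fixed $\ell$ and large $m$, the graphs of Theorem~\ref{thm:sep} are colorable over all solvable groups of derived length at most $\ell$ and order at least $3m$.
\end{example}

\section{Variation II: arbitrary covers}

For DP-coloring, the graph $H$ need not be chosen in any special way. We use the \emph{fractional DP-chromatic number} $\cdp^*(H)$ of Bernshteyn, Kostochka, and Zhu \cite{BKZ}. It is the infimum of the ratios $k/m$ such that every cover of $H$ with fibers of size $k$ has an independent set with at least $m$ points in each fiber. They proved that $\cdp^*(H)>2$ if $H$ has more edges than vertices, and that $\cdp^*(H)\ge d/(2\ln d)$ if $H$ has average degree $d\ge4$.

\begin{theorem}\label{thm:dp}
For every graph $H$,
\[
\liminf_{m\to\infty}\frac{\cdp(H[K_m])}{\chab(H[K_m])}\ge\frac{\cdp^*(H)}{\chi_f(H)}.
\]
In particular, this lower limit is at least $d/(4\ln d)$ for every bipartite graph $H$ of average degree $d\ge4$.
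\end{theorem}

\begin{proof}
Put $k=\cdp(H[K_m])$, and let $X$ be a cover of $H$ with fibers of size $k$. Give each vertex of $Q_i$ a copy of the fiber $X_i$. Join two copies of the same fiber by the identity matching, and join copies of different fibers as in $X$. This is a cover of $H[K_m]$, so it has an independent transversal. The image of that transversal in $X$ is an independent set with $m$ points in each fiber. Hence $k\ge\cdp^*(H)m$, and the result follows from Theorem~\ref{thm:ab}.
\end{proof}

\begin{example}
The graph $K_{2,3}$ is bipartite and has more edges than vertices. So the DP-chromatic number of $K_{2,3}[K_m]$ already exceeds its group choice number by an amount linear in $m$.
\end{example}

\end{document}
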